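\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,microtype}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hd}{head}
\DeclareMathOperator{\tl}{tail}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pa}{parent}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\tp}{top}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Kout}{K_{\mathrm{out}}}
\newcommand{\Kin}{K_{\mathrm{in}}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
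\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Minimal Strongly Connected Spanning Subgraphs\\ in Expected Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast can we delete edges from a strongly connected digraph until every remaining edge is needed for strong connectivity? For $n$ vertices and $m$ edges this can be done in $\OO(m+n\log n)$ time [Gibbons, Karp, Ramachandran, Soroker and Tarjan, J.~Algorithms, 1991]. The analogous problems for $2$-edge connected and biconnected undirected graphs can be solved in linear time [Han, Kelsen, Ramachandran and Tarjan, SIAM J.~Comput., 1995], but in the directed case the logarithmic factor has remained.

We remove it. We give a Las Vegas algorithm that finds an inclusion-minimal strongly connected spanning subgraph in $\OO(m+n)$ expected time on the word RAM, which is optimal. The same bound holds when a prescribed set of edges must be kept. Along the way we obtain a deterministic algorithm with running time $\OO(m+n\alpha(n))$, where $\alpha$ is the inverse Ackermann function.
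\end{abstract}

\section{Introduction and motivation}

A freight company runs one-way routes between its depots, and a parcel can get from every depot to every other. To save money the company wants to cancel routes, keeping this property, until no further route can be cancelled. In other words, it wants a \emph{minimal} strongly connected spanning subgraph. Finding one with the fewest edges is NP-hard, whereas a minimal one can be found by trying the edges one at a time. The difficulty is speed, since each cancellation can make distant routes indispensable.

Gibbons, Karp, Ramachandran, Soroker and Tarjan~\cite{GKRST} solved the problem in $\OO(m+n\log n)$ time. Han, Kelsen, Ramachandran and Tarjan~\cite{HKRT} proved that this bound is tight for that algorithm, and gave linear time algorithms for the two undirected analogues. A linear time algorithm for digraphs was announced by Simon~\cite{Simon} in 1989, but its correctness has been questioned.\footnote{A comment in the arXiv source of~\cite{KRY} records a claim that it is flawed. We have not examined that algorithm, and nothing here depends on it.} The bound still in use is $\OO(m+n\log n)$. For instance, this is the cost of handling the strong components in the recent dynamic transitive reduction algorithms of Goranci, Karczmarz, Momeni and Parotsidis~\cite{GKMP}.

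In this paper we solve the problem in $\OO(m+n)$ expected time. The output is always correct, and only the running time is random. Without randomness we obtain $\OO(m+n\alpha(n))$.

The linear time algorithm also allows an arbitrary set of edges to be fixed in advance. As an example, fix all edges of a weakly connected digraph and add their reversals as optional edges. The algorithm then returns an inclusion-minimal dijoin, that is, a minimal set of edges meeting every directed cut.

\paragraph{Earlier methods}
The algorithm of Gibbons et al.~\cite{GKRST} first reduces the number of edges to $\OO(n)$ and then works in rounds. In each round, branchings that use few redundant edges are computed, and this disposes of a constant fraction of the redundant edges. Every round processes the whole graph, which is the source of the logarithm.

Han et al.~\cite{HKRT} avoid this cost in undirected graphs by shrinking the decided part of the graph between rounds. In a digraph we can contract decided cycles, but what remains may be a large acyclic graph, and it is not clear how to shrink it.

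We decide the edges one by one instead. An edge can be deleted if it is needed neither for reaching all vertices from a root nor for reaching the root from all vertices. Each of the two tests can be done by contracting cycles as in Edmonds' branching algorithm~\cite{Edmonds,Tarjan77}. However, along an ear they require opposite orders. Our first step is to reconcile the two orders with a stack.

This leaves the cost of union--find. To remove it we represent small sets by one-word Bloom filters~\cite{Bloom}, which occasionally give wrong answers. A single wrong answer may leave many redundant edges behind. We show that these edges nevertheless form an instance with few source or sink components, and that such instances can be finished in linear time.

\section{Preliminaries}

Graphs are directed and may have parallel edges. An edge $e$ goes from $\tl(e)$ to $\hd(e)$. An edge of a strongly connected graph is \emph{essential} if deleting it destroys strong connectivity, and \emph{redundant} otherwise. A \emph{source} is a strong component that no edge enters, and a \emph{sink} is one that no edge leaves.

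An \emph{instance} is a strongly connected graph $G=(V,E)$ with a set $F\subseteq E$ of \emph{fixed} edges. The other edges are \emph{open}. A \emph{solution} is a strongly connected spanning subgraph that contains $F$ and in which every edge outside $F$ is essential.

\begin{observation}\label{obs:mono}
An essential edge is present and essential in every strongly connected spanning subgraph. Adding edges to a graph does not increase its number of sources or of sinks.
\end{observation}

We use a word RAM with words of logarithmic length, and two known tools. First, all essential edges can be found in linear time~\cite{ILS}. Second, $k\ge s$ union--find operations on $s$ elements take $\OO(k\alpha(k,s))$ time~\cite{Tarjan75}, which is both $\OO(k\alpha(k))$ and $\OO(k+s\log^* s)$.

We bound the degrees by the familiar device of replacing vertices with cycles, used for example by Aamand, Hjuler, Holm and Rotenberg~\cite{AHHR}.

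\begin{lemma}\label{lem:cubic}
An instance with $n\geq2$ vertices and $m$ edges reduces in linear time to one with $N\le 2m$ vertices, each incident with three edges.
\end{lemma}
\begin{proof}
Set aside the loops. Replace each vertex that is incident with $d$ edges by a directed cycle of $d$ fixed edges, and attach one of the old edges to each vertex of the cycle. A set of old edges strongly connects the old graph exactly when it strongly connects the new graph together with these cycles.
\end{proof}

From now on every instance is a spanning subgraph of this cubic graph. Let $t=2^\rho$ be the least power of two with $t\ge\max(2,\log^*N)$. Choose a vertex $r$, and let $\eps$ be a dummy loop at $r$. A path of fixed edges, possibly empty, is a \emph{fixed path}.

\begin{lemma}\label{lem:ears}
In $\OO(N)$ time we can partition the open edges into an ordered family of sequences, called \emph{ears}, and compute the following.
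\begin{enumerate}
\item For each ear $(e_1,\dots,e_k)$, edges $e_0$ and $e_{k+1}$, each equal to $\eps$ or in an earlier ear, such that there is a fixed path from $\hd(e_j)$ to $\tl(e_{j+1})$ for $0\le j\le k$.
\item For each vertex $v$, edges $\pre(v)$ and $\suc(v)$, each open or equal to $\eps$, with fixed paths from $\hd(\pre(v))$ to $v$ and from $v$ to $\tl(\suc(v))$. Here $\pre(r)=\suc(r)=\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a spanning tree $T$ directed towards $r$, and mark $r$. While some unused edge leaves a marked vertex $u$, follow it and then follow $T$ until a marked vertex $w$ is reached. The open edges on this walk, if there are any, form the next ear, with $e_0=\pre(u)$ and $e_{k+1}=\suc(w)$. Mark each inner vertex $v$ of the walk. Let $\pre(v)$ be the last open edge before $v$ on the walk, or $\pre(u)$ if there is none, and define $\suc(v)$ symmetrically. By strong connectivity every edge is used, and none is used twice.
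\end{proof}

Section~\ref{sec:sweep} describes the sweep that decides the open edges, in terms of a data structure that we call a monitor. Section~\ref{sec:exact} constructs an exact monitor and derives the deterministic bound. Section~\ref{sec:fast} makes the monitor faster at the price of a few errors, and Section~\ref{sec:linear} repairs these errors.

\section{Sweeping the ears}\label{sec:sweep}

During a sweep every open edge is either fixed or deleted. At the very end a few deleted edges may be restored. Let $K$ be the final set of fixed and restored edges. Throughout, $u\reach v$ means that there is a path from $u$ to $v$ in $(V,K)$. In particular, every edge that is fixed at some moment may be used in such a path.

\begin{definition}
A \emph{monitor} with \emph{error set} $X\subseteq V$ maintains a set of \emph{active} edges, initially $\eps$ and the open edges. It has two operations.
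\begin{itemize}
\item $\proc{Transfer}(e,e')$ makes the fixed active edge $e$ inactive. The caller promises that $e'\ne e$ is active and that $\hd(e')\reach\hd(e)$.
\item $\proc{Release}(e)$ takes an open active edge. It either makes $e$ inactive and answers \emph{free}, or it answers \emph{needed}, in which case the caller fixes $e$. Before answering it may \emph{report} open inactive edges. The caller must fix or delete a reported edge before the operation continues.
\end{itemize}
The caller may \emph{check} a report when it is made, in $\OO(t)$ time. At the end of the sweep the monitor \emph{confirms} some of the reports, including all those that would have passed the check. It gives the following guarantees.
\begin{enumerate}
\item[(M1)] Between operations, every vertex $v$ satisfies $\hd(g)\reach v$ for some active edge $g$.
\item[(M2)] If a report of $f$ during $\proc{Release}(e)$ is confirmed, then $\hd(e)\reach\hd(f)$.
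\item[(M3)] A report of $f$ with $\hd(f)\notin X$ would pass the check.
\item[(M4)] When $\proc{Release}(e)$ answers \emph{needed}, there is a set $M\subseteq V\setminus\{r\}$ containing $\hd(e)$ with the following property. At that moment, every edge $g\neq e$ with head in $M$ is either deleted, or is fixed and has $\tl(g)\in M$ or $\hd(g)\in X$.
\end{enumerate}
The monitor is \emph{exact} if $X=\emptyset$.
\end{definition}

Our monitors use the promise $\hd(e')\reach\hd(e)$ only for (M1) and (M2). They terminate regardless of it, so it is not circular to refer to $K$.

The sweep, Algorithm~\ref{alg:sweep}, uses a monitor $\Out$ for the graph and a monitor $\In$ for the reversed graph. It moves backwards along each ear. An edge that $\Out$ does not need is put on a stack $W$, where it stays until $\Out$ asks for a decision or the ear is finished. Popping the stack reverses the order, so $\In$ meets these edges in the forward direction.

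\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\For{each ear $(e_1,\dots,e_k)$, from the last ear to the first}{
  Let $W$ be a stack holding only the sentinel $e_{k+1}$.\;
  \For{$j=k,k-1,\dots,1$}{
    \For{each edge $f$ reported while running $\Out.\proc{Release}(e_j)$}{
      Let the \emph{batch} $B$ be the part of $W$ from the top down to and including $f$.\;
      \lIf{$|B|>t$ and the report fails the check}{fix $f$ and leave it on $W$}
      \lElse{call \proc{Settle} $|B|$ times}
    }
    \eIf{the answer is free}{Push $e_j$ on $W$.}{
      Fix $e_j$, and call $\Out.\proc{Transfer}(e_j,e_{j-1})$ and $\In.\proc{Transfer}(e_j,\tp(W))$.}
  }
  Call \proc{Settle} until only the sentinel is left.\;
}
Restore the deleted edges of each batch that was settled for an unconfirmed report.\;
\BlankLine
\Proc{\proc{Settle}}{
  Pop $g$ from $W$.\;
  \lIf{$g$ is open}{delete $g$ if $\In.\proc{Release}(g)$ answers free, and fix $g$ otherwise}
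  \lIf{$g$ is fixed}{call $\In.\proc{Transfer}(g,\tp(W))$}
}
\caption{The sweep.}\label{alg:sweep}
\end{algorithm}

Let $\Kout$ and $\Kin$ be the sets of edges for which $\Out$ and $\In$, respectively, answered \emph{needed}. Let $K_0$ consist of the restored edges and the edges fixed after a failed check. These three sets partition $K\setminus F$.

\begin{lemma}\label{lem:sweep}
The graph $(V,K)$ is strongly connected. If $\Out$ has error set $X$, then $|K_0|\le 3t|X|$, and the sweep with its checks takes $\OO(N+t|X|)$ time in addition to the other work of the monitors.
\end{lemma}
\begin{proof}
An open edge that is inactive in $\Out$ lies on $W$ above the sentinel, so batches are well defined. All open edges are active in $\In$, so $\In$ makes no reports. The second argument of each transfer is active, since earlier ears have not yet been processed. The promise in $\Out.\proc{Transfer}(e_j,e_{j-1})$ holds by Lemma~\ref{lem:ears}, because $e_j\in K$. Hence (M1) and (M2) hold for $\Out$.

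Write $W=(w_0,\dots,w_p)$ from bottom to top. We claim that
\begin{equation}\label{eq:chain}
\hd(w_i)\reach\tl(w_{i-1})\quad(1\le i\le p),\qquad\text{and}\qquad \hd(e_j)\reach\tl(w_p)\quad\text{in iteration }j.
\end{equation}
At the start of an ear this is Lemma~\ref{lem:ears}. It carries over from $j$ to $j-1$, since $\hd(e_{j-1})\reach\tl(e_j)$ and $e_j$ is either pushed or fixed. Now suppose that the batch $w_i,\dots,w_p$ is settled in iteration $j$. If its report is confirmed, then $\hd(e_j)\reach\hd(w_i)$ by (M2). If not, the whole batch lies in $K$, and the same follows from~\eqref{eq:chain}. In both cases $\hd(e_j)\reach\tl(w_{i-1})$, which proves the claim.

By~\eqref{eq:chain}, each call $\In.\proc{Transfer}(g,g')$ satisfies $\tl(g)\reach\tl(g')$. This is the required promise in the reversed graph. At the end only $\eps$ is active in either monitor, so (M1) gives $r\reach v\reach r$ for all $v$.

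Each edge is reported at most once. By (M3), at most $3|X|$ reports fail the check or remain unconfirmed, and each contributes at most $t$ edges to $K_0$. A successful check is paid for by its batch of more than $t$ edges. If $W$ is stored in an array, everything else takes constant time per edge.
\end{proof}

\begin{corollary}\label{cor:exact}
If $\Out$ is exact, then $K_0=\emptyset$ and every edge of $\Kout$ is essential in $(V,K)$. If both monitors are exact, then $(V,K)$ is a solution.
\end{corollary}
\begin{proof}
Nothing is restored. So for $e\in\Kout$, no edge of $K\setminus\{e\}$ enters the set $M$ of (M4) from outside. The argument for $\Kin$ is symmetric.
\end{proof}

\section{An exact monitor}\label{sec:exact}

As in Tarjan's implementation of the branching algorithm~\cite{Tarjan77}, we keep a forest in which every vertex is reachable from its root, and we contract cycles through the roots. We depart from it in one respect, which will matter in the next section: a tree is never attached below a tree of smaller rank. It waits for that tree instead. As a result, a tree can be attached to another without finding the root of the latter.

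\paragraph{The forest}
We maintain a rooted forest on $V$. Every vertex has a \emph{rank}. Every non-root has a parent and a \emph{shortcut}, which points to an ancestor of larger rank. None of these three changes after the vertex has become a non-root. Following shortcuts leads to the root, so the root has the largest rank in its tree. Each root $a$ is in one of three states:
\begin{itemize}
\item it is \emph{owned} by an active edge;
\item it \emph{waits} for a root $z$ of smaller rank, and has a \emph{witness} vertex in the tree of $z$;
\item it is \emph{loose}, which happens only during \proc{Release}.
\end{itemize}
The roots owned by an edge, the roots waiting for a root, and the loose roots are kept in linked lists. $\proc{Transfer}(e,e')$ hands the roots owned by $e$ to $e'$ in constant time.

To \emph{link} a root $a$ to $z$ through $u$, where $z$ is $u$ or an ancestor of $u$, we make $u$ the parent of $a$ and $z$ its shortcut. We do this only if $\rk(z)>\rk(a)$, or if $z$ is a root of the same rank as $a$. In the latter case we increase $\rk(z)$ by one.

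Whenever the rank of a root $z$ increases, we inspect the roots waiting for it. As long as one of them, say $b$, has $\rk(b)\le\rk(z)$, we link $b$ to $z$ through its witness, and the roots that waited for $b$ now wait for $z$. Waiting is acyclic, so $z$ is not among them. Afterwards ranks again decrease along waiting.

\paragraph{Bags}
Each root $a$ has a \emph{bag} $M(a)$, which is a subtree of the forest with top vertex $a$. It also has a list $L(a)$ of edges with heads in $M(a)$. When $a$ is linked, its bag and list stay as they are until a root absorbs them. When a vertex is first put in a bag, all edges entering that vertex are put in the list. Bags are disjoint. We store them in a union--find structure whose elements are the vertices that have had a bag of their own. Any other vertex in a bag points to the root that first absorbed it.

Suppose that $(V,F)$ has $\sigma$ sources. We start with a spanning forest of fixed edges directed away from the roots. Its roots are $r$ and one vertex from each source not containing $r$. Each root $a$ has rank $1$ and bag $\{a\}$, and is owned by $\pre(a)$. All other vertices have rank $0$ and a shortcut to their root. Note that $r$ remains a root owned by $\eps$ forever.

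\paragraph{Releasing an edge}
We need two subroutines, each given a root $a$ and a vertex $u$.

\proc{Climb} follows shortcuts from $u$ until it is at a root or at a vertex of rank larger than $\rk(a)$, and returns this vertex $z$. We have $z=a$ exactly when $u$ is in the tree of $a$. The cost is $\OO(1+\min(\rk(a),\rk(z)))$.

\proc{Walk} starts with $x=u$ and repeats the following. If $x\in M(a)$, it \emph{succeeds}. Otherwise let $B$ be the bag containing $x$, or $\{x\}$ if there is none, and let $y$ be the top of $B$. If $y$ is a root, the walk \emph{fails}. If not, it \emph{collects} $B$ and continues with $x=\pa(y)$. It succeeds exactly when $u$ is in the tree of $a$.

$\proc{Release}(e)$ makes the roots owned by $e$ loose. While there is a loose root, it picks one, $a$, and repeats the following step until $a$ is no longer loose. Here $g$ denotes the first edge of $L(a)$.
\begin{enumerate}
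\item If $L(a)$ is empty, insert a \emph{virtual} edge $(\hd(e),a)$, which is treated as fixed.
\item If $g$ is deleted, discard it from $L(a)$.
\item If $g=e$ and $L(a)$ has other edges, move $g$ to the end. If $e$ is the only edge of $L(a)$, let $e$ own all loose roots, and stop with the answer \emph{needed}.
\item If $g\ne e$ is open and active, let $g$ own $a$. If $g$ is open and inactive, report it.
\item If $g$ is fixed, run \proc{Climb} and \proc{Walk} from $u=\tl(g)$, alternating between their elementary steps, until one of the following happens.
\begin{enumerate}
\item \proc{Walk} succeeds. Then $M(a)$ absorbs the collected sets, their lists are appended to $L(a)$, and $g$ is discarded.
\item \proc{Climb} returns $z$ with $\rk(z)<\rk(a)$. Then $a$ waits for $z$ with witness $u$.
\item \proc{Climb} returns $z\ne a$ with $\rk(z)\ge\rk(a)$. Then the roots waiting for $a$ become loose, and $a$ is linked to $z$ through $u$.
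\end{enumerate}
\end{enumerate}
When no loose root remains, the answer is \emph{free}. A report of $f$ made at the root $a$ passes the check if $\hd(f)$ is in the tree of $a$. It is confirmed if $\hd(f)$ is in the subtree of $a$ in the final forest. One traversal of that forest decides this for all reports.

\begin{lemma}\label{lem:correct}
This is an exact monitor.
\end{lemma}
\begin{proof}
We show that three invariants are maintained.
\begin{enumerate}
\item[(I1)] If $u$ is the parent of $v$, or the witness of the waiting root $v$, then $u\reach v$.
\item[(I2)] If $v\in M(y)$, then $v\reach y$.
\item[(I3)] If $a$ is owned by $e$, or is loose during $\proc{Release}(e)$, then $\hd(e)\reach a$.
\end{enumerate}
They hold initially. Transfers preserve (I3) by the caller's promise, and step~4 preserves it by (I2). By (I3), a virtual edge represents a path in $K$. So in step~5 we have $u\reach a$ by (I2), and this gives (I1). In step~5(c), a root $b$ that becomes loose has its witness in the tree of $a$, so $\hd(e)\reach a\reach b$. Finally, \proc{Walk} only moves to ancestors of $u$. Thus every vertex $v$ in a collected set with top $y$ satisfies $v\reach y\reach u\reach a$, which gives (I2).

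Between operations, every chain of waiting roots ends in an owned root, as ranks decrease along it. Hence (I1) and (I3) imply (M1). They also imply (M2). A reported edge has its head in $M(a)$, so every report passes the check and no computation is required. For (M4) take $M=M(a)$ in step~3. It contains no root other than $a$, so it avoids $r$. An edge is discarded only if it is deleted, or if it is fixed and its tail is in the bag.
\end{proof}

\begin{lemma}\label{lem:cost}
The monitor uses $\OO(N+\sum_v(1+\rk(v))^2)$ elementary and union--find operations in a sweep, where the ranks are the final ones. Its total time is both $\OO(N\alpha(N))$ and $\OO(N+\sigma t)$.
\end{lemma}
\begin{proof}
There are $\OO(N)$ absorptions of sets. When a virtual edge is inserted, we have $\hd(e)\notin M(a)$, since the open edge $e$ would otherwise be in $L(a)$. So before $a$ gets another one, its bag must grow. Hence $\OO(N)$ list entries are ever created.

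Steps 1, 2 and 4 occur $\OO(1)$ times per entry. For step~4, note that a root owned by $g$ stays so until $g$ is released or transferred, after which $g$ is inactive or fixed. Step~3 either ends a release or is followed by a different step. The cost of step~5(a) is proportional to one plus the number of absorbed sets. Step~5(c) costs $\OO(1+\rk(a))$ and occurs at most once for each $a$.

It remains to pay for waiting, that is, for step~5(b) and for the inspections. A \emph{period} of a root $a$ is a maximal time interval during which the same entry $g$ is first in its list. Let $u=\tl(g)$, and consider the rank $i$ of the root of the tree containing $u$. Between two executions of step~5(b) in the period, that root has been linked, so $i$ has grown. Likewise $a$ is inspected only $\OO(1)$ times for each value of $i$. So waiting costs $\OO((1+i^*)^2)$ in the period, where $i^*<\rk(a)$ is the largest rank that $a$ waits for.

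If the period ends because $a$ is linked or the sweep ends, we charge this to $a$. Otherwise $g$ is discarded in step~5(a), and $u$ is then in the tree of $a$. If $a$ waited at all, then $u$ entered this tree during the period, by the linking of a root $y$ with $\rk(y)\ge i^*$. We charge $y$. The linking of $y$ determines both $a$ and the period, so $y$ is charged in this way only once. This proves the first claim.

As usual for linking by rank, a vertex of rank $i\ge1$ has a subtree of at least $2^{i-1}$ vertices in the forest of shortcuts. These subtrees are disjoint for vertices of equal rank, so the sum is $\OO(N)$. The union--find structure has at most $\sigma+1$ elements, and the time bounds follow.
\end{proof}

\begin{theorem}\label{thm:det}
A minimal strongly connected spanning subgraph of a strongly connected graph with $n$ vertices and $m$ edges can be found deterministically in $\OO(m+n\alpha(n))$ time.
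\end{theorem}
\begin{proof}
Keep only a spanning tree directed away from some vertex and a spanning tree directed towards it. After Lemma~\ref{lem:cubic} we have $N=\OO(n)$. Run one sweep with two exact monitors, and apply Corollary~\ref{cor:exact} and Lemma~\ref{lem:cost}.
\end{proof}

\section{Extension to bags with errors}\label{sec:fast}

The only superlinear cost above is that of the union--find structure, and it disappears if the structure has $\OO(N/t)$ elements. We will therefore keep small bags out of it.

Let $q$ be the largest power of two with $q\le\log_2N$. Give each vertex one of $q$ colours, independently and uniformly at random. A set of colours fits in one word. In this section distance, adjacency and connectedness refer to the cubic graph of Lemma~\ref{lem:cubic}, with directions ignored. A vertex is \emph{confusable} if another vertex within distance $t$ has the same colour. Let $X$ be the set of vertices within distance $2t$ of a confusable vertex. The algorithm never computes $X$.

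\begin{lemma}\label{lem:X}
The expected value of $t^2|X|$ is $\OO(N)$.
\end{lemma}
\begin{proof}
A ball of radius $d$ has at most $3\cdot2^d$ vertices. So a vertex is confusable with probability at most $3\cdot2^t/q$, and $\mathbb{E}|X|\le 9\cdot8^tN/q$. Now $t^28^t=2^{\OO(\log^*N)}=\OO(q)$.
\end{proof}

This is our only use of randomness. All remaining arguments hold for every colouring.

\paragraph{The fast monitor}
Every vertex $v$ now starts as a root of rank $0$, owned by $\pre(v)$. A root is \emph{light} if its rank is below $\rho=\log_2t$, and \emph{heavy} otherwise. When a root $a$ becomes heavy, we say that it is \emph{promoted}. It then receives a new \emph{heavy bag} $\{a\}$, with a new list of all edges entering $a$. It keeps its state, and from then on it works exactly as in Section~\ref{sec:exact}, looking only at heavy bags.

Light roots use a separate partition of $V$ into \emph{light bags}, which have their own lists. Initially these bags are singletons, and each list holds the edges entering its vertex. A light bag $M(y)$ is named after the root $y$ that formed it, and it stores its size and its set of colours. When $a$ absorbs $M(y)$, we store a pointer from $y$ to $a$. Ranks will increase along these pointers. So the light bag $M(y)$ containing a given vertex is found in $\OO(1+\min(\rk(y),\rho))$ time.

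A light root $a$ performs steps 1--5 with the following version of \proc{Walk}. Start with $x=u$. If the colour of $x$ occurs in $M(a)$, succeed. Otherwise find the light bag $M(y)$ containing $x$, and fail if
\begin{enumerate}
\item[(i)] $y$ is a root, or $\rk(y)\ge\rk(a)$, or $y$ is not on the path of shortcuts starting at $x$; or
\item[(ii)] $M(a)$, $M(y)$ and the bags collected so far have at least $t$ vertices in total.
\end{enumerate}
If neither holds, collect $M(y)$ and repeat with $x=\pa(y)$. A round that collects $M(y)$ costs $\OO(1+\rk(y))$, and a failing round costs $\OO(\rho)$. The point is that the successful last round costs $\OO(1)$, whatever the rank of $a$.

There are two further changes for a light root $a$. If $L(a)$ is empty, it inserts no virtual edge. In step~5 it may also happen that \proc{Walk} fails and \proc{Climb} returns $a$. In both cases we promote $a$ by raising its rank to $\rho$, and inspect the waiting roots as after any increase of rank. A report made by a light root is checked with \proc{Climb}, in $\OO(\rho)$ time.

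By (ii), light bags have fewer than $t$ vertices. They are also connected, because the parent of a light root $y$ that has been linked is the tail of a real edge entering $M(y)$. However, a coincidence of colours may cause a wrong absorption or a wrong discard. Call a light bag $M(y)$ \emph{clean} if it has been a subtree of the forest with top $y$ ever since it was formed, and every fixed edge with head in $M(y)$ that is missing from its list has its tail in $M(y)$.

\begin{lemma}\label{lem:clean}
A light bag is clean if no confusable vertex lies in it or is adjacent to it. In particular, a light bag that is not clean is contained in $X$.
\end{lemma}
\begin{proof}
We use induction over time. Singletons start clean, and only step~5(a) needs attention. Suppose that the resulting bag satisfies the hypothesis. Then so do the old bag $M(a)$ and the collected bags, and hence they are clean. The last vertex $x$ of the walk is in or adjacent to the resulting bag. So $x$ is not confusable, and it is within distance $t$ of every vertex of $M(a)$. Since its colour occurs in $M(a)$, it belongs to $M(a)$. Thus the collected subtrees hang one below the other from $M(a)$, and the resulting bag contains $u$. It is therefore clean. The last statement follows because light bags are connected and have fewer than $t$ vertices.
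\end{proof}

\begin{lemma}\label{lem:fast}
The fast monitor is a monitor with error set $X$. In a sweep it uses $\OO(N+t|X|+t|K_0|)$ time.
\end{lemma}
\begin{proof}
By (i), the new walk also moves only to ancestors of $u$. So the proof of (I1)--(I3), (M1) and (M2) is unchanged. Open edges are never discarded, and the bag of a root contains no other root. Therefore (M3) and (M4) follow as before for heavy and for clean bags. For the other bags they follow from Lemma~\ref{lem:clean}.

Let $s$ be the number of promotions. Call the tree of a root at the moment of its promotion a \emph{promoted tree}. Promoted trees are disjoint, since the vertices of such a tree lie below a heavy root from then on. In the forest of shortcuts, a vertex of rank $i<\rho$ has a subtree of at least $2^i$ vertices, and a vertex of rank $\rho+i$ has a subtree with at least $2^i$ promoted vertices. Hence
\[
\sum_v(1+\rk(v))^2=\OO(N+s\rho^2).
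\]
Each edge has one light and at most one heavy list entry. The count in Lemma~\ref{lem:cost} therefore applies, with the following additions.
\begin{itemize}
\item A successful light walk costs $\OO(1+\rk(y))$ for each absorbed bag $M(y)$. This happens once for each $y$.
\item A failed walk that leads to a promotion costs $\OO(\rho)$, plus $\OO(1+\rk(y))$ for each collected bag $M(y)$. Each such $y$ is in the promoted tree, so this too happens once for each $y$.
\item A period of $a$ may end with the promotion of $a$. We charge it to $a$.
\item A period may end with $g$ being discarded although its tail is outside the tree of $a$. Then the resulting bag is light and not clean, so $\hd(g)\in X$. There are at most $3|X|$ such periods, and each costs $\OO(\rho^2)$.
\end{itemize}
The union--find structure has $s$ elements, and $\rho^2=\OO(t)$. So the total time is $\OO(N+t|X|+ts)$. In particular the sweep terminates, and $(V,K)$ is strongly connected by Lemma~\ref{lem:sweep}.

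We finish by showing that $s\le N/t+|X|+|K_0|$. It suffices to prove that a promoted tree with root $a\notin X$ has at least $t$ vertices or contains the head of a restored edge. There are three ways in which $a$ can be promoted.

If $a$ reached rank $\rho$ by linking, its tree has at least $2^\rho=t$ vertices.

If $L(a)$ was empty, then $M(a)$ is clean, so all edges entering it from outside had been deleted. Since $r\notin M(a)$ and $(V,K)$ is strongly connected, one of them is restored.

Finally, suppose that \proc{Walk} failed although $u$ is in the tree of $a$. Every vertex $x$ of the walk is in this tree and within distance $t$ of $a$. So the bag $M(y)$ containing $x$ lies, together with its neighbours, within distance $2t$ of $a$, and it is clean by Lemma~\ref{lem:clean}. Also $y\ne a$, because the colour of $x$ does not occur in $M(a)$. Thus $y$ is a non-root in the tree of $a$, and has smaller rank. Moreover $x$ was in the tree of $y$ when $y$ was a root, so $y$ is on the path of shortcuts from $x$. This excludes (i). The walk therefore failed by (ii), and the $t$ or more vertices counted there all lie in the tree of $a$.
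\end{proof}

\section{Linear time algorithm}\label{sec:linear}

A sweep with two fast monitors takes $\OO(N+t^2|X|)$ time, but its result need not be minimal. One wrongly discarded or restored edge may enter many of the sets given by (M4), so the number of redundant edges can be large. What we can bound is the number of sources, and by Lemma~\ref{lem:cost} this is what governs the cost of an exact monitor.

\begin{lemma}\label{lem:sources}
Consider a sweep in which both error sets are contained in $X$, and let $H$ be a strongly connected spanning subgraph of $(V,K)$. If $Q\subseteq\Kout\cup K_0$ is a set of edges, each redundant in $H$, then $H-Q$ has at most $1+|X|+|K_0|$ sources. The same holds for $\Kin$ and sinks.
\end{lemma}
\begin{proof}
It suffices to show that every source $Z\ne V$ of $H-Q$ contains a vertex of $X$ or the head of an edge of $K_0$. Suppose that $Z$ contains neither. The edges of $H$ entering $Z$ then belong to $Q\cap\Kout$. There is at least one, and since it is redundant there are at least two. Choose two of them, $e$ and $e'$, such that $e$ was fixed first. Let $M$ be the set that (M4) gives for $e$.

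We claim that $Z\subseteq M$. We have $\hd(e)\in Z\cap M$, and $Z$ is strongly connected in $H-Q$. So if the claim fails, some edge $g$ of $H-Q$ goes from $Z\setminus M$ to $Z\cap M$. Here $g\neq e$, $\tl(g)\notin M$ and $\hd(g)\notin X$, so by (M4) the edge $g$ had been deleted. As $g\in K$, it was restored, contrary to the choice of $Z$.

Hence $\hd(e')\in M$. But $e'$ was still open when the answer for $e$ was given, which contradicts (M4). The statement for sinks is symmetric.
\end{proof}

The lemma controls only one direction at a time. Its next application shows that this is enough.

\begin{lemma}\label{lem:finish}
An instance whose fixed edges form a graph with $\sigma$ sources, or with $\sigma$ sinks, can be solved in $\OO(N+t\sigma+t|X|)$ time.
\end{lemma}
\begin{proof}
By reversing the graph if necessary, we may assume that $(V,F)$ has $\sigma$ sources. Run a sweep in which $\Out$ is exact and $\In$ is fast, and let $H=(V,K)$. By Corollary~\ref{cor:exact}, $K_0$ is empty and the edges of $\Kout$ are essential. Compute the set $Q$ of edges of $\Kin$ that are redundant in $H$.

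The graph $H-Q$ contains $F$, so it has at most $\sigma$ sources. By Lemma~\ref{lem:sources} it has at most $1+|X|$ sinks. Run a sweep with two exact monitors on $H$, with $Q$ as the set of open edges. By Corollary~\ref{cor:exact} and Observation~\ref{obs:mono}, the result is a solution of the original instance. The time bound follows from Lemmas~\ref{lem:sweep}, \ref{lem:cost} and~\ref{lem:fast}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a strongly connected graph with $n$ vertices and $m$ edges, and let $F$ be any set of its edges. A Las Vegas algorithm finds, in $\OO(m+n)$ expected time, a subgraph that is inclusion-minimal among the strongly connected spanning subgraphs of $G$ containing $F$.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. Otherwise we proceed as follows.
\begin{enumerate}
\item Make the graph cubic by Lemma~\ref{lem:cubic}, and colour its vertices at random.
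\item Run a sweep with two fast monitors. This gives $H_1=(V,K)$ and the sets $\Kout$, $\Kin$ and $K_0$.
\item Let $Q_1$ be the set of edges of $\Kout\cup K_0$ that are redundant in $H_1$. Use Lemma~\ref{lem:finish} to solve the instance $H_1$ with open edges $Q_1$, and call the result $H_2$.
\item Let $Q_2$ be the set of edges of $\Kin$ that are redundant in $H_2$. Use Lemma~\ref{lem:finish} to solve the instance $H_2$ with open edges $Q_2$, and return the result.
\end{enumerate}
We first verify correctness. Every step preserves strong connectivity and keeps the originally fixed edges. By Observation~\ref{obs:mono}, all remaining edges of $\Kout\cup K_0$ are essential after step~3, and all remaining edges of $\Kout\cup K_0\cup\Kin$ are essential after step~4. So the output is a solution for every colouring.

We turn to the running time. Lemma~\ref{lem:sweep} gives $|K_0|\le3t|X|$, so step~2 takes $\OO(N+t^2|X|)$ time by Lemma~\ref{lem:fast}. The sets $Q_1$ and $Q_2$ are found in linear time~\cite{ILS}. By Lemma~\ref{lem:sources}, the graph $H_1-Q_1$ has $\OO(1+t|X|)$ sources and $H_2-Q_2$ has $\OO(1+t|X|)$ sinks. Hence steps 3 and~4 also take $\OO(N+t^2|X|)$ time. By Lemma~\ref{lem:X} the expected total is $\OO(N)=\OO(m+n)$.
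\end{proof}

\section{Open problems}

Two questions are left open by this work.

The first is whether linear time can be achieved deterministically, since Theorem~\ref{thm:det} misses it by an inverse Ackermann factor. By the proof of Theorem~\ref{thm:main}, it would suffice to colour a cubic graph in linear time with $\OO(\log N)$ colours so that only $\OO(N/(t^24^t))$ vertices are confusable. A greedy colouring has no confusable vertices for large $N$, but computing it in the obvious way means searching a ball of radius $t$ around every vertex.

The second concerns higher connectivity. For fixed $k\ge2$, can a minimal $k$-edge connected spanning subgraph of a digraph be found in linear time? Our sweep depends on ears and on the contraction of cycles, and we do not know what should replace them.

\end{document}
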